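% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoRunningHeads

\topmatter
\title A short proof of the average order criterion for solvability
\endtitle

\abstract The average order $o(G)$ of a finite group $G$ is the arithmetic mean of the orders of its elements. Using the classification of finite simple groups, M. Herzog, P. Longobardi and M. Maj showed that $A_5$ is the only non-solvable finite group with $o(G)\leq o(A_5)$. We give a short proof of their theorem by averaging over the cosets of one elementary abelian subgroup. The deepest result used is Burnside's $p^aq^b$-theorem.
\endabstract
\endtopmatter

\document

\heading 1. Introduction.\endheading

For a non-empty subset $X$ of a finite group $G$, put
$$\psi(X)=\sum_{x\in X}|x|\qquad\text{and}\qquad o(X)=\frac{\psi(X)}{|X|},$$
where $|x|$ is the order of $x$. The number $o(G)$ is called the average order of $G$. Its influence on the structure of $G$ is the subject of [5], [7], [11] and [12], among other papers.

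The group $A_5$ has $15$, $20$ and $24$ elements of orders $2$, $3$ and $5$, respectively, so
$$o(A_5)=\frac{211}{60}=3.5166\dots$$
E.I. Khukhro, A. Moret\'o and M. Zarrin conjectured in [7] that no non-solvable group has a smaller average order. M. Herzog, P. Longobardi and M. Maj proved this in [5], and also settled the case of equality.

The proof in [5] depends on the classification of finite simple groups. It uses a bound on sums of character degrees, the bound of T.C. Burness and S.D. Scott [1] on the number of elements of order $3$, an inspection of the simple groups with no prime divisor above $13$, and an extension of a theorem of W.M. Potter [10] on automorphisms inverting many elements. The two recent proofs [3], [9] of the analogous criterion for the harmonic mean also depend on the classification.

The argument given here needs none of these tools. It rests on the following result, which makes no assumption about solvability and is proved from first principles.

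\proclaim{Theorem A} Let $p\geq 5$ be a prime divisor of the order of a finite group $G$.
\roster
\item If $p\geq 7$, then $o(G)>\frac{46}{13}>\frac{211}{60}$.
\item If $p=5$ and $O_5(G)=1$, then $o(G)\geq\frac{211}{60}$, and equality forces $|G|=60$.
\endroster
\endproclaim

Together with Burnside's theorem, this yields Theorem B of [5].

\proclaim{Theorem B} Every non-solvable finite group $G$ with $o(G)\leq\frac{211}{60}$ is isomorphic to $A_5$.
\endproclaim

The conjecture, which is Theorem C of [5], is a special case.

\proclaim{Theorem C} Every finite group of average order less than $\frac{211}{60}$ is solvable.
\endproclaim

All groups below are finite. We write $a^y=y^{-1}ay$, and $O_p(G)$ stands for the largest normal $p$-subgroup of $G$. The letter $p$ always denotes a prime with $p\geq5$, and we set
$$\gamma_p=p-1+\frac1p,\qquad \delta_5=\frac25,\qquad \delta_p=\frac6{13}\quad\text{for}\quad p\geq7.$$
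Thus $\gamma_p>4$ and $\delta_p\geq\frac2p$.

Section 2 collects the classical facts which we need, and Section 3 bounds the size of a progression-free subset of $\Bbb Z_p$. To prove Theorem A, we fix a maximal elementary abelian $p$-subgroup $A$ and split $G$ into two parts. In Section 4 we show that every coset $Ax$ outside $N_G(A)$ has average order at least $4-\delta_p$. In Section 5 we estimate the average order of $N_G(A)$. The two estimates are combined in Section 6. Both are exact for $A_5$, where the normalizer contributes $31$ and each of the ten remaining cosets contributes $18$:
$$211=31+10\cdot 18.$$

Several ingredients have precedents. Counting on the cosets of an abelian subgroup is the method applied to inverted elements by H. Liebeck and D. MacHale [8] and by Potter [10]. P. Hegarty [4] used progression-free sets in cosets of cyclic subgroups to study automorphisms cubing many elements. Section 5 is close to the proof of Theorem 3.5 of T. Halder and S. Ballal [3], who treat the harmonic mean for a coprime action. They single out the same two kinds of automorphisms as we do, and they control those of order $3$ by a character sum.

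We end the introduction with two simple estimates, the first of which also appears in [5]. Here and later we use the fact that if $X$ is a disjoint union of non-empty sets $X_i$, then $o(X)$ is the mean of the numbers $o(X_i)$, weighted by the sizes $|X_i|$.

\proclaim{Lemma 1.1} Let $G$ be a group.
\roster
\item If $K$ is normal in $G$, then $o(Kx)$ is at least the order of $Kx$ in $G/K$. Hence $o(G)\geq o(G/K)$, with equality only if $K=1$.
\item If $P\leq G$ has order $p$ and $y\in C_G(P)$, then $o(Py)\geq\gamma_p$, with equality only if $y\in P$.
\endroster
\endproclaim

\demo{Proof} (1) The order of $Kx$ in $G/K$ divides the order of each element of $Kx$. For the coset $K$ itself the inequality is strict unless $K=1$.

(2) Any two elements of $Py$ commute, and their quotient lies in $P$. So at most one element of $Py$ has order prime to $p$. Therefore $\psi(Py)\geq 1+p(p-1)$, and equality requires $1\in Py$.
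\qed\enddemo

\heading 2. Some known results.\endheading

We quote only the following two textbook facts. They are needed just to pass from Theorem A to Theorem B.

\proclaim{Proposition 2.1}
\roster
\item A group whose order has at most two prime divisors is solvable (Burnside; see [6], Theorem 3.10).
\item A non-solvable group of order $60$ is isomorphic to $A_5$.
\endroster
\endproclaim

The next identities are classical too. Part (3) is the computation which shows that conjugate elements commute in a group of exponent $3$ (see [2]).

\proclaim{Lemma 2.2} Let $a$ and $y$ be elements of a group.
\roster
\item If $y^2=(ay)^3=1$, then $|a^2y|=|a|$.
\item If $y^3=1$, then $(ay)^3=a\,a^{y^2}a^y$.
\item If $y^3=(ay)^3=(a^{-1}y)^3=1$, then $a$ commutes with $a^y$.
\endroster
\endproclaim

\demo{Proof} (1) The element $a^2y$ is conjugate to $aya=(yay)^{-1}=(a^{-1})^y$.

(2) We have $a\,a^{y^2}a^y=a(yay^2)(y^2ay)=(ay)^3$.

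(3) Applying (2) to $a$ gives $(a^{y^2})^{-1}=a^ya$. Applying it to $a^{-1}$ gives $(a^{y^2})^{-1}=aa^y$.
\qed\enddemo

\heading 3. A preliminary result.\endheading

A subset of $\Bbb Z_p=\Bbb Z/p\Bbb Z$ is {\it progression-free} if it contains no three elements $i-d$, $i$, $i+d$ with $d\neq0$. A crude bound on such sets is enough for our purpose.

\proclaim{Lemma 3.1} If $T\subseteq\Bbb Z_p$ is progression-free, then $|T|\leq\delta_p\,p$.
\endproclaim

\demo{Proof} We may assume that $k=|T|\geq2$. Choose distinct $u,v\in T$ and put
$$U=2u-T,\qquad V=2v-T,\qquad d=2(v-u)\neq0.$$
Then $U$ and $V=U+d$ are progression-free sets of size $k$. If $t\in T\cap U$, then $t$, $u$ and $2u-t$ lie in $T$, so $t=u$. Thus $|T\cap U|=1$, and similarly $|T\cap V|=1$.

Let $W=U\cap V$. Both $W$ and $W-d$ lie in $U$. They are disjoint, because a common element $w$ would give $w-d,w,w+d\in U$. Hence $|W|\leq\frac k2$ and
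$$p\geq|T\cup U\cup V|\geq 3k-2-\frac k2,\qquad\text{that is,}\qquad k\leq\frac{2(p+2)}5.$$
For $p=5,7,11$ this gives $k\leq2,3,5$, respectively, and for $p\geq13$ it gives $k\leq\frac6{13}p$. In each case $k\leq\delta_p\,p$.
\qed\enddemo

\heading 4. Cosets outside the normalizer.\endheading

\proclaim{Proposition 4.1} Let $A$ be maximal among the elementary abelian $p$-subgroups of $G$, and let $x\in G\setminus N_G(A)$. Then
$$o(Ax)\geq4-\delta_p.$$
\endproclaim

\demo{Proof} Choose $a\in A$ such that $b=a^x\notin A$, and let $P=\langle a\rangle$. Since $A$ is abelian, $a^y=b$ for all $y\in Ax$. The set $Ax$ does not contain $1$, and it is a disjoint union of cosets $Py$. We distinguish two cases.

{\it Case 1: $ab\neq ba$.} In this case
$$cc^y\neq c^yc\qquad\text{whenever}\quad 1\neq c\in P\quad\text{and}\quad y\in Ax,\tag{$*$}$$
because $c$ generates $\langle a\rangle$ and $c^y$ generates $\langle b\rangle$. We show that $o(Py)\geq4-\delta_p$ for every $y\in Ax$.

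Suppose first that $Py$ contains no involution, and let $T=\{i\in\Bbb Z_p\mid |a^iy|=3\}$. If $i-d,i,i+d\in T$ with $d\neq0$, then Lemma 2.2(3), applied to $a^d$ and $a^iy$, contradicts ($*$). So $T$ is progression-free. The elements $a^iy$ with $i\notin T$ have order at least $4$, and Lemma 3.1 gives
$$o(Py)\geq4-\frac{|T|}p\geq4-\delta_p.$$

Suppose now that $Py$ contains an involution, which we may take to be $y$. If $1\neq c\in P$, then $(cy)^2=cc^y\neq1$ by ($*$), so $|cy|\geq3$. Moreover, if $|cy|=3$, then $|c^2y|=p\geq5$ by Lemma 2.2(1). As squaring is injective on $P$, the coset $Py$ has at least as many elements of order $p$ as of order $3$. Hence its $p-1$ elements other than $y$ have average order at least $4$, and
$$o(Py)\geq\frac{2+4(p-1)}p=4-\frac2p\geq4-\delta_p.$$

{\it Case 2: $ab=ba$.} Let
$$E=\{y\in Ax\mid y^3=(ay)^3=1\}.$$
By Lemma 2.2(2), every $y\in E$ satisfies $b^y=a^{y^2}=a^{-1}b^{-1}$. Hence $y_1y_2^{-1}\in C_A(b)$ for all $y_1,y_2\in E$. Since $b$ has order $p$ and lies outside $A$, the maximality of $A$ gives $C_A(b)\neq A$. Therefore $|E|\leq\frac1p|A|$.

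We claim that each coset $Py$ in $Ax$ either lies in $E$ or satisfies $o(Py)\geq4$. This is clear if all its elements have order at least $4$. So we may assume that $m=|y|$ is $2$ or $3$. Conjugating the relation $aa^y=a^ya$ by powers of $y$, we see that $a$, $a^y$ and $a^{y^2}$ commute pairwise. Put $z=aa^y$ if $m=2$, and $z=a\,a^{y^2}a^y$ if $m=3$. Then $z^p=1$ and, using Lemma 2.2(2) when $m=3$, we get
$$(a^iy)^m=z^i\qquad\text{for all}\quad i.$$
If $z\neq1$, then $p-1$ elements of $Py$ have order divisible by $p$, so $o(Py)\geq p-1\geq4$. If $z=1$, then $m=3$ because $ab\neq1$, and so $Py\subseteq E$. This proves the claim.

The elements of $E$ have order $3$, and therefore
$$o(Ax)\geq4-\frac{|E|}{|A|}\geq4-\frac1p>4-\delta_p.$$
\qed\enddemo

\heading 5. Groups with a normal elementary abelian $p$-subgroup.\endheading

\proclaim{Proposition 5.1} Let $M$ be a group with a normal elementary abelian $p$-subgroup $A\neq1$.
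\roster
\item If $p\geq7$, then $o(M)\geq\frac{11}3$.
\item If $p=5$, then $o(M)\geq\frac{31}{10}$, and equality forces $|M|=10$.
\endroster
\endproclaim

\demo{Proof} Let $C=C_M(A)$, and regard $H=M/C$ as a group of units in the endomorphism ring of $A$. For $h=Cy\in H$ write $w(h)=o(Cy)$, so that $o(M)$ is the mean of $w$ over $H$. By Lemma 1.1(1), $w(h)$ is at least the order of $h$ in $H$. If $h$ fixes an element $a\neq1$ of $A$, then Lemma 1.1(2), applied to the cosets of $\langle a\rangle$ in $Cy$, gives $w(h)\geq\gamma_p>4$.

Consequently, if $w(h)<4$, then $h-1$ is invertible and either $h^2=1$ or $h^3=1$. Cancelling $h-1$, we obtain $h=-1$ or $1+h+h^2=0$. Thus
$$w(h)\geq4\quad\text{unless}\quad h=-1\quad\text{or}\quad h\in F,\qquad\text{where}\quad F=\{f\in H\mid f+f^{-1}=-1\}.$$
Since $p\neq3$, the elements of $F$ have order $3$.

Suppose first that $F$ is empty. If $-1\notin H$, then $o(M)\geq4$ and we are done. Otherwise the mean of $w$ over $\{1,-1\}$ is at least $\frac12(\gamma_p+2)$, while $w\geq4$ on the rest of $H$. The number $\frac12(\gamma_p+2)$ exceeds $4$ for $p\geq7$ and equals $\frac{31}{10}$ for $p=5$, so both inequalities follow. Equality in (2) requires $H=\{1,-1\}$ and $o(C)=\gamma_5$. Then $|C|=5$ by Lemma 1.1(2), and so $|M|=10$.

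Suppose now that $f\in F$. We estimate the sum $s$ of the values of $w$ on a coset $\{h,fh,f^2h\}$ of $\langle f\rangle$ in $H$. There are three possibilities.

(a) The coset contains $-1$. Then its members have orders $2,6,6$, so $s\geq14$.

(b) The coset does not contain $-1$ and has at most one member in $F$. Then $s\geq3+4+4=11$.

(c) The coset has two members in $F$. Let $u$ be the third member. Since $1+f+f^2=0$, the three members have sum $0$, and so do their inverses. Adding these two sums gives $u+u^{-1}=2$, that is, $(u-1)^2=0$. Hence $u$ fixes a non-trivial element of $A$, and $s\geq3+3+\gamma_p$.

It follows that $o(M)\geq\frac13\min\{11,\,6+\gamma_p\}$. This bound is $\frac{11}3$ for $p\geq7$, and it is $\frac{17}5>\frac{31}{10}$ for $p=5$.
\qed\enddemo

\heading 6. Proofs of Theorem A and Theorem B.\endheading

\demo{Proof of Theorem A} Let $A$ be maximal among the elementary abelian $p$-subgroups of $G$. Then $A\neq1$. Put $M=N_G(A)$ and $n=|G:M|$. As $G\setminus M$ is a union of cosets $Ax$, Proposition 4.1 gives
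$$o(G)\geq\frac1n\,o(M)+\Bigl(1-\frac1n\Bigr)(4-\delta_p).\tag{$**$}$$

(1) If $p\geq7$, then $4-\delta_p=\frac{46}{13}$, and $o(M)\geq\frac{11}3>\frac{46}{13}$ by Proposition 5.1(1). Hence $o(G)>\frac{46}{13}=3.538\ldots>\frac{211}{60}$.

(2) Let $p=5$ and $O_5(G)=1$. Each conjugate of $A$ is a $5$-group which permutes the other $n-1$ conjugates. If $n\leq5$, these actions are trivial. The conjugates of $A$ then normalize one another, and their product is a non-trivial normal $5$-subgroup of $G$, a contradiction. So $n\geq6$, and ($**$) and Proposition 5.1(2) give
$$o(G)\geq\frac1n\cdot\frac{31}{10}+\Bigl(1-\frac1n\Bigr)\frac{18}5=\frac{18}5-\frac1{2n}\geq\frac{18}5-\frac1{12}=\frac{211}{60}.$$
Equality forces $n=6$ and $|M|=10$, whence $|G|=60$.
\qed\enddemo

\demo{Proof of Theorem B} Let $G$ be non-solvable with $o(G)\leq\frac{211}{60}$, and put $K=O_5(G)$. Then $G/K$ is non-solvable and $O_5(G/K)=1$. By Proposition 2.1(1), some prime $p\geq5$ divides $|G/K|$. Theorem A and Lemma 1.1(1) now give
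$$\frac{211}{60}\leq o(G/K)\leq o(G)\leq\frac{211}{60}.$$
So equality holds throughout, and the same two results show that $|G/K|=60$ and $K=1$. By Proposition 2.1(2), $G\simeq A_5$.
\qed\enddemo

Since $o(A_5)=\frac{211}{60}$, Theorem C follows.

\Refs

\ref\no 1\by T.C. Burness and S.D. Scott\paper On the number of prime order subgroups of finite groups\jour J. Aust. Math. Soc.\vol 87\yr 2009\pages 329--357\endref

\ref\no 2\by W. Burnside\paper On an unsettled question in the theory of discontinuous groups\jour Quart. J. Pure Appl. Math.\vol 33\yr 1902\pages 230--238\endref

\ref\no 3\by T. Halder and S. Ballal\paper The harmonic mean of element orders and the solvability of finite groups\paperinfo arXiv:2612.18452\endref

\ref\no 4\by P. Hegarty\paper Finite groups with an automorphism cubing a large fraction of elements\paperinfo arXiv:0710.4289\endref

\ref\no 5\by M. Herzog, P. Longobardi and M. Maj\paper Another criterion for solvability of finite groups\jour J. Algebra\vol 597\yr 2022\pages 1--23\finalinfo arXiv:2112.04220\endref

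\ref\no 6\by I.M. Isaacs\book Character Theory of Finite Groups\publ Academic Press\publaddr New York\yr 1976\endref

\ref\no 7\by E.I. Khukhro, A. Moret\'o and M. Zarrin\paper The average element order and the number of conjugacy classes of finite groups\jour J. Algebra\vol 569\yr 2021\pages 1--11\endref

\ref\no 8\by H. Liebeck and D. MacHale\paper Groups with automorphisms inverting most elements\jour Math. Z.\vol 124\yr 1972\pages 51--63\endref

\ref\no 9\by K. Mehmood\paper Nonsolvable groups and the harmonic mean of element orders\paperinfo arXiv:2612.36923\endref

\ref\no 10\by W.M. Potter\paper Nonsolvable groups with an automorphism inverting many elements\jour Arch. Math. (Basel)\vol 50\yr 1988\pages 292--299\endref

\ref\no 11\by M. T\u arn\u auceanu\paper A characterization of $A_5$ by its average order\paperinfo arXiv:2303.05881\endref

\ref\no 12\by A. Zarezadeh, B. Khosravi and Z. Akhlaghi\paper Characterizing some finite groups by the average order\paperinfo arXiv:2307.15328\endref

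\endRefs

\enddocument
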